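\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ma}{\mathbf}
\newcommand{\x}{\ma{x}}
\newcommand{\y}{\ma{y}}
\newcommand{\uu}{\ma{u}}
\newcommand{\vv}{\ma{v}}
\newcommand{\bb}{\ma{b}}
\newcommand{\cc}{\ma{c}}
\newcommand{\hh}{\ma{h}}
\newcommand{\J}{\ma{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta_Q}
\newcommand{\Mq}{\|Q\|}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sing}{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{On small zeros and exceptional values of quadratic forms}
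\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a non-singular integral quadratic form in $n\geq 5$ variables.
For indefinite $Q$ we give a short proof of the theorem of Browning and
Dietmann on the least zero of $Q$, in a sharper form. For positive definite
$Q$ the same argument improves their bound for the largest integer that is
represented locally but not globally.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 5$ and let $Q(\ma{X})=\ma{X}^T\ma{A}\ma{X}$, where
$\ma{A}=(A_{ij})$ is a symmetric $n\times n$ integer matrix with
$\D:=\det\ma{A}\neq 0$. Put $\Mq:=\max|A_{ij}|$, and let $m(Q)$ be the
least modulus of an eigenvalue of $\ma{A}$. We consider two questions about
the equation $Q(\x)=k$ in integers. If $Q$ is indefinite and $k=0$, how far
must one search for a solution? If $Q$ is positive definite, how large must
$k$ be before congruences are the only obstruction?

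\subsection{Indefinite forms}

Cassels \cite{cassels} proved that an indefinite $Q$ has a non-trivial zero
of size $O(\Mq^{(n-1)/2})$. Let $\Lambda_n^\dagger(Q)$ be the least norm of
a zero $\x\in\Z^n$ with $x_1\neq 0$. Masser \cite{masser} proved that
$\Lambda_n^\dagger(Q)\ll\Mq^{n/2}$. Neither exponent can be lowered in
general. The main theorem of Browning and Dietmann \cite[Theorem 2]{BD}
does much better for typical forms in many variables. It reads as follows.

\begin{theorem}\label{main}
Let $n\geq 5$ and let $Q$ be indefinite. Put $\alpha_n=1$ for even $n$ and
$\alpha_n=0$ for odd $n$. Put $\beta_Q=0$ if $\D$ is odd and square-free,
and $\beta_Q=1/(n-4)$ otherwise. Then
$$
\Lambda_n^\dagger(Q)\ll_\ve
m(Q)^{-1/2}\big(|\D|^{1+2\beta_Q}\Mq^{n+\ve}\big)^{1/(n-3-\alpha_n)}.
$$
\end{theorem}

The proof in \cite{BD} rests on Heath-Brown's $\delta$-method and its
oscillatory integral estimates \cite{HB}. It also needs bounds for
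Kloosterman and Sali\'e sums, further exponential sum estimates from
\cite{dietmann}, and a case analysis of $2$-adic normal forms.
Kumaraswamy's extension to quadratic polynomials \cite{kumaraswamy} also
uses the $\delta$-method, and adapts the singular series bound of \cite{BD}.

Our aim is to prove Theorem \ref{main} with none of these tools. We use no
cancellation between different Farey arcs, we evaluate no Gauss sum, and we
never diagonalise $Q$ modulo a prime power. The argument gives the
following bound, in which $s_Q$ is the largest integer $s$ such that
$s^{n-4}\mid 2^n\D$.

\begin{theorem}\label{sharp}
Let $n\geq 5$ and let $Q$ be indefinite. Then
$$
\Lambda_n^\dagger(Q)\ll_\ve m(Q)^{-1/2}\min\Big\{
\big(s_Q^2|\D|^{1/2}\Mq^{n-2+\ve}\big)^{1/(n-4)},\ |\D|^{1/2}\Mq\Big\}.
$$
\end{theorem}

Let us check that this contains Theorem \ref{main}. For $n=5$ the second
term of the minimum suffices. For $n\geq 6$ we use the first term, noting
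that $s_Q\ll|\D|^{\beta_Q}$. The case $n=6$ is then immediate, since
$n-3-\alpha_n=n-4$. For $n\geq 7$ we use the inequalities
\begin{equation}\label{numerics}
\frac{1/2+2\beta}{n-4}\leq\frac{1+2\beta}{n-3}\quad(0\leq\beta\leq 1/3),
\qquad \frac{n-2}{n-4}\leq\frac{n}{n-3}.
\end{equation}
If $\D$ is square-free and $m(Q)\gg\Mq$, then as $n\to\infty$ the total
exponent of $\Mq$ tends to $3/2$ in Theorem \ref{main}, and to $1$ in
Theorem \ref{sharp}.

\subsection{Positive definite forms}

We adopt the local solubility conditions of \cite{BD}. The pair $(k,Q)$
satisfies \emph{weak} \textsf{LSC} if $Q(\x)\equiv k$ is soluble modulo
every prime power. It satisfies \emph{strong} \textsf{LSC} if there is a
solution modulo each odd prime $p$ with $p\nmid\nabla Q(\x)$, and a
solution modulo $8$ with $4\nmid\nabla Q(\x)$. For positive definite $Q$,
let $\kk_n(Q)$ and $\kk_n^*(Q)$ be the largest $k\geq 1$ that satisfies the
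weak and the strong condition, respectively, and is not represented by $Q$.
(They are $0$ if there is no such $k$.)

Watson \cite{watson} proved that $\kk_n(Q)\ll\D$ for $n\geq 10$. His forms
$2(X_1^2+\cdots+X_{n-1}^2)+(k+2)X_n^2$, with $k$ odd, show that no exponent
below $1$ is possible. Bounds for smaller $n$ are given in
\cite{watson,HI,BD}. See also \cite{waibel} for an approach through modular
forms, and \cite{KMVY} for number fields. A small addition to our proof
yields the following result.

\begin{theorem}\label{definite}
Let $n\geq 5$ and let $Q$ be positive definite. Then
\begin{align}
\kk_n(Q)&\ll_\ve\D^{\max\{1,\,3/(n-4)\}+\ve},\label{d1}\\
\kk_n(Q)&\ll_\ve\big(\D^{(n-2)/(n-4)}\Mq^{n+\ve}\big)^{2/(n-3)},\label{d2}\\
\kk_n^*(Q)&\ll_\ve\big(\D\Mq^{n+\ve}\big)^{2/(n-3)}.\label{d3}
\end{align}
\end{theorem}

Apart from the $\ve$, the bound \eqref{d1} is optimal for $n\geq 7$. Its
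exponents compare with those of \cite[Theorem 3]{BD} as follows.
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$n$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\hline
\cite[Theorem 3]{BD} & $4.723..$ & $2.545..$ & $1.752..$ & $1.341..$ & $1.088..$\\
\eqref{d1} & $3$ & $1.5$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
For $n\geq 10$ that theorem restates Watson's. The bounds \eqref{d2} and
\eqref{d3} are Theorems 4 and 5 of \cite{BD}. The latter also holds for
$n=4$, a case we do not treat.

\subsection{Outline of the paper}

In \S\ref{prelim} we state an asymptotic formula and a lower bound for the
singular series, and deduce the first bound of Theorem \ref{sharp}. The
second bound is proved in \S\ref{descent}. The two propositions are proved
in \S\ref{circle} and \S\ref{series}, which completes the proof of
Theorems \ref{main} and \ref{sharp}. Only Theorem \ref{definite} needs
\S\ref{positive}.

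We apply Poisson summation on each Farey arc, as Hardy \cite{hardy} did for
sums of squares, and then take absolute values. Weighted versions of this
approach, with Kloosterman's refinement, appear in
\cite{niedermowwe,jones}. The reason we need no refinement is that a Gauss
sum which exceeds its usual size by a factor $\kappa^{1/2}$ is supported on
one coset of a sublattice of index $\kappa$. Counting points in that coset
removes the factor altogether (Lemma \ref{average}). The support property
is classical, and Waibel \cite{waibel} exploits it, through local
diagonalisation, to bound norms of theta series. Our error term is in
general weaker than that of \cite[Proposition 1]{BD} in the size of the
region, but it is stronger in the coefficients of $Q$.

Two ideas come from \cite{BD}: adapting the weight to the eigenvalues of
$\ma{A}$, and reducing weak \textsf{LSC} to strong \textsf{LSC}. The
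reduction is a transformation of the type studied by Watson
\cite{watson2}. We carry it out in the same way at every prime, including
$2$. No result of \cite{BD} is used.

\begin{notation}
We write $|\cdot|$ for the Euclidean norm, $e(t)=e^{2\pi it}$ and
$e_q(t)=e(t/q)$. Implied constants are effective, and may depend on $n$ and
$\ve$. The value of $\ve>0$ may change from line to line.
\end{notation}

\section{Preliminaries}\label{prelim}

From now on we require only that $Q$ has integer coefficients, so that
$2\ma{A}$ is an integer matrix. Put $D:=|\det 2\ma{A}|=2^n|\D|$. Orthogonal
diagonalisation gives $2\ma{A}=\ma{M}^T\J\ma{M}$, where $\J$ is diagonal
with entries $\pm1$ and
\begin{equation}\label{norms}
m(Q)^{1/2}|\x|\ll|\ma{M}\x|\ll\Mq^{1/2}|\x|.
\end{equation}
Set
$$
F(\uu):=\tfrac12\uu\cdot\J\uu,\qquad L:=\ma{M}\Z^n,\qquad V:=\det L=D^{1/2}.
$$
Then $Q(\x)=F(\ma{M}\x)$. Thus $F$ is integer-valued on $L$, and $\J L$ is
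a sublattice of index $D$ in the dual lattice $L^*$. Let
$\mu_1\leq\cdots\leq\mu_n=\mu$ be the successive minima of $L$, attained at
independent vectors $\vv_1,\ldots,\vv_n$. Then
\begin{equation}\label{mu}
1\leq V\leq\mu^n,\qquad \mu\ll\Mq^{1/2},\qquad
|\cc|\geq1/\mu\quad(\ma{0}\neq\cc\in L^*).
\end{equation}
The last inequality holds because some $\cc\cdot\vv_i$ is a non-zero
integer.

Fix a smooth function $w_0\geq0$ on $\R^n$, supported in $|\uu|\leq1/n$,
with $w_0(\ma{0})>0$. Our weight is $w(\uu):=w_0(\uu-\uu_0)$, where
$\uu_0=\ma{e}_i\pm\ma{e}_j$ for two distinct standard basis vectors. There
are only $O(1)$ choices of $\J$ and $\uu_0$, so constants may depend on
them. For $B\geq1$ such that $k:=F(\uu_0)B^2$ is an integer, define
$$
N_w(B):=\sum_{\x\in L,\ F(\x)=k}w(\x/B).
$$
The singular series is $\sing(k,Q):=\prod_p\sigma_p$, where
$$
\sigma_p=\sigma_p(k,Q):=\lim_{t\to\infty}p^{-t(n-1)}
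\#\{\x\bmod p^t:\ Q(\x)\equiv k\bmod p^t\}.
$$

\begin{pro}\label{asymptotic}
Let $n\geq5$. There is a constant $\sigma_\infty\gg1$ such that
$$
N_w(B)=\sigma_\infty\sing(k,Q)V^{-1}B^{n-2}
+O\big(V^{-1/2}\mu^{n-2}B^{n/2}\big).
$$
\end{pro}

\begin{pro}\label{lower}
Let $n\geq5$. If $(k,Q)$ satisfies weak \textsf{LSC}, then
$\sing(k,Q)\gg s_Q^{-1}D^{-\ve}$.
\end{pro}

Under weak \textsf{LSC}, these results and \eqref{mu} show that $N_w(B)>0$
whenever
\begin{equation}\label{threshold}
B^{n-4}\geq Cs_Q^2|\D|^{1/2}\Mq^{n-2+\ve},
\end{equation}
for a suitable $C=C(n,\ve)$.

Now let $Q$ be indefinite. The image under $\ma{M}$ of the hyperplane
$x_1=0$ has an equation $\bnu\cdot\uu=0$. Scale $\bnu$ so that
$\max_l|\nu_l|=|\nu_i|=1$. Choose $j$ with $J_{jj}=-J_{ii}$, and choose the
sign in $\uu_0=\ma{e}_i\pm\ma{e}_j$ so that $|\bnu\cdot\uu_0|\geq1$. Then
$k=0$, so weak \textsf{LSC} holds trivially. On the support of $w$ we have
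$|\uu|\leq2$ and $|\bnu\cdot\uu|\geq1-n^{-1/2}>0$. By \eqref{norms}, any
$B$ satisfying \eqref{threshold} therefore gives a zero $\x\in\Z^n$ of $Q$
with $x_1\neq0$ and $|\x|\ll m(Q)^{-1/2}B$. This is the first bound of
Theorem \ref{sharp}.

\section{A descent argument}\label{descent}

The second bound of Theorem \ref{sharp} follows from \eqref{norms},
\eqref{mu} and the next lemma, whose hypothesis has just been verified. The
descent is that of Cassels \cite{cassels} and of Birch and Davenport
\cite{birch}. The final step follows Masser \cite{masser}.

\begin{lemma}
Let $\bnu\neq\ma{0}$, and suppose that $F$ has a non-trivial zero in $L$.
Then it has one of length $O(V\mu^2)$ off the hyperplane $\bnu\cdot\uu=0$.
\end{lemma}

\begin{proof}
Let $\x\in L$ be a shortest non-trivial zero, and put
$$
\phi(\y):=F(\y)\x-(\x\cdot\J\y)\y.
$$
Then $\phi(L)\subseteq L$, and direct calculation gives
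$$
F(\phi(\y))=0,\qquad \phi(\y+t\x)=\phi(\y)\quad(t\in\R),\qquad
|\phi(\y)|\leq\tfrac32|\x||\y|^2.
$$
Suppose that $|\x|$ exceeds a large constant times $V$. Minkowski's theorem,
applied to a cylinder, gives a non-zero $\y=t\x+\ma{z}\in L$ with
$|t|\leq\frac12$, $\ma{z}\cdot\x=0$ and $|\ma{z}|\leq\frac12$. Both $\y$
and $\phi(\y)=\phi(\ma{z})$ are shorter than $\x$. Hence $F(\y)\neq0$ and
$\phi(\y)=\ma{0}$. This makes $\x$ a non-zero multiple of $\y$, contrary to
$F(\x)=0$. Thus $|\x|\ll V$.

If $\bnu\cdot\x\neq0$ we are done. Otherwise
$\bnu\cdot\phi(\y)=-(\x\cdot\J\y)(\bnu\cdot\y)$ is a non-zero quadratic
form in $\y$, so it does not vanish at some $\y=\vv_i+\vv_j$ with
$i\leq j$. Then $\phi(\y)$ is the required zero.
\end{proof}

\section{Application of the circle method}\label{circle}

We have $N_w(B)=\int_0^1S(\alpha)e(-k\alpha)\dd\alpha$, where
$S(\alpha):=\sum_{\x\in L}w(\x/B)e(\alpha F(\x))$. Let $\gcd(a,q)=1$.
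Poisson summation on each coset of $qL$ gives
\begin{equation}\label{poisson}
S(a/q+z)=\frac{B^n}{V}\sum_{\cc\in L^*}G_{a,q}(\cc)\,I_w(B^2z,B\cc/q),
\end{equation}
where
\begin{align*}
G_{a,q}(\cc)&:=q^{-n}\sum_{\bb\in L/qL}e_q\big(aF(\bb)+\bb\cdot\cc\big),\\
I_w(t,\bxi)&:=\int_{\R^n}w(\uu)e\big(tF(\uu)-\bxi\cdot\uu\big)\dd\uu.
\end{align*}

\subsection{Estimating $G_{a,q}(\cc)$}

Put $\Gamma_q:=\J L+qL^*$ and $\kappa_q:=[L^*:\Gamma_q]$. Note that
$\kappa_q$ divides both $D$ and $q^n$.

\begin{lemma}\label{gauss}
We have $|G_{a,q}(\cc)|\leq q^{-n/2}\kappa_q^{1/2}$. Moreover $G_{a,q}$
vanishes outside a single coset of $\Gamma_q$.
\end{lemma}

\begin{proof}
The pairing $e_q(\hh\cdot\cc)$ between $L/qL$ and $L^*/qL^*$ is perfect.
The annihilator of $\Gamma_q/qL^*$ is $K:=\{\hh\in L/qL:\J\hh\in qL^*\}$,
so $\#K=\kappa_q$. Expanding the square, we find that
\begin{align*}
|G_{a,q}(\cc)|^2
&=q^{-2n}\sum_{\hh\in L/qL}e_q\big(aF(\hh)+\hh\cdot\cc\big)
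\sum_{\bb\in L/qL}e_q(a\,\bb\cdot\J\hh)\\
&=q^{-n}\sum_{\hh\in K}e_q\big(aF(\hh)+\hh\cdot\cc\big).
\end{align*}
Since $F(\hh+\hh')=F(\hh)+F(\hh')+\hh'\cdot\J\hh$, the last summand is a
character of $K$. The sum is $\kappa_q$ if this character is trivial, and
$0$ otherwise. If it is trivial for both $\cc$ and $\cc'$, then $\cc-\cc'$
annihilates $K$, and so lies in $\Gamma_q$.
\end{proof}

Let $\gamma_1\leq\cdots\leq\gamma_n$ be the successive minima of
$\Gamma_q$. Since $\J L\subseteq\Gamma_q\subseteq L^*$ and $\J$ is an
isometry, \eqref{mu} gives
\begin{equation}\label{gamma}
1/\mu\leq\gamma_i\leq\mu\qquad(1\leq i\leq n).
\end{equation}
For $R>0$ define $\Psi_q(R):=\kappa_q^{1/2}\prod_i(1+R/\gamma_i)$.

\begin{lemma}\label{average}
For any $R>0$ we have
\begin{equation}\label{av}
\sum_{\cc\in L^*}|G_{a,q}(\cc)|\,(1+|\cc|/R)^{-n-1}\ll q^{-n/2}\Psi_q(R).
\end{equation}
Furthermore,
\begin{equation}\label{key}
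\Psi_q(1)^2\ll V\prod_i(\gamma_i+\gamma_i^{-1})\ll V\mu^n.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard fact that a lattice with successive minima $\gamma_i$
has $O(\prod_i(1+X/\gamma_i))$ points of length at most $X$ (see
\cite[Chapter 12]{davenport}). By taking differences, the same holds for
each of its cosets. Lemma \ref{gauss} now gives
$$
\sum_{|\cc|\leq2^lR}|G_{a,q}(\cc)|\ll q^{-n/2}\Psi_q(2^lR)
\leq2^{ln}q^{-n/2}\Psi_q(R)\qquad(l\geq0),
$$
and \eqref{av} follows by dyadic summation.

Next, $\kappa_q=V\det\Gamma_q\leq V\gamma_1\cdots\gamma_n$ by Hadamard's
inequality. Since $\gamma(1+1/\gamma)^2\leq2(\gamma+\gamma^{-1})$, this
gives the first bound in \eqref{key}. The second follows from
\eqref{gamma}.
\end{proof}

\subsection{Estimating $I_w(t,\bxi)$}

\begin{lemma}\label{integral}
For any Schwartz function $f$ on $\R^n$ we have
$$
I_f(t,\bxi)\ll_f(1+|t|)^{-n/2}\Big(1+\frac{|\bxi|}{1+|t|}\Big)^{-2n}.
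$$
\end{lemma}

\begin{proof}
For $|t|\leq1$ the functions $f\,e(tF)$ form a bounded set in Schwartz
space. So do their Fourier transforms, which settles this case.

Let $|t|>1$. By Fresnel's integral, the Fourier transform of $e(tF)$ is
$\omega|t|^{-n/2}e(-F/t)$, where $|\omega|=1$. We convolve this with
$\hat f$ and use $F(\bxi-\uu)=F(\bxi)-\J\bxi\cdot\uu+F(\uu)$ to obtain
$$
|I_f(t,\bxi)|=|t|^{-n/2}\,|I_{\hat f}(-1/t,-\J\bxi/t)|.
$$
Now apply the first case to $\hat f$.
\end{proof}

\subsection{Derivation of Proposition \ref{asymptotic}}

Given $q$ and $z$, write
$$
\rho:=q/B+qB|z|,\qquad r:=\rho+1/\mu,\qquad R:=\min\{r,1\}.
$$
Lemma \ref{integral} gives
$I_w(B^2z,B\cc/q)\ll(q/(B\rho))^{n/2}(1+|\cc|/\rho)^{-2n}$. We deduce that
\begin{equation}\label{both}
I_w(B^2z,B\cc/q)\ll\Big(\frac{q}{Br}\Big)^{n/2}(1+|\cc|/R)^{-n-1}
\end{equation}
in each of the following cases:
\begin{enumerate}
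\item[(a)] $\cc\neq\ma{0}$ and $\rho\leq2$, since then
$1+|\cc|/\rho\geq r/\rho$ by \eqref{mu}, and $\rho\leq2R$;
\item[(b)] $\cc=\ma{0}$ and $\rho\geq1/2$, since then $r\leq3\rho$.
\end{enumerate}

Take the Farey dissection of $\R/\Z$ of order $\lfloor B\rfloor$. The arc
about $a/q$ extends a distance between $1/(2qB)$ and $1/(qB)$ on each side.
Thus $\rho\leq2$ on the arc, and $\rho\geq1/2$ for all other real $z$. This
remains true for $q>B$ if we regard the arc as empty.

Insert \eqref{poisson} on each arc. We discard the terms with
$\cc\neq\ma{0}$, which fall under (a). We then extend the term with
$\cc=\ma{0}$ to all $z\in\R$ and all $q\geq1$, and what is added falls
under (b). By \eqref{both} and \eqref{av}, the total error is
$O(V^{-1}B^{n/2}E)$, where
\begin{equation}\label{E}
E:=\sum_{q=1}^\infty q\int_\R r^{-n/2}\Psi_q(R)\dd z.
\end{equation}
For fixed $\theta>2$ and any integer $d\geq1$, comparison with an integral
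gives
\begin{equation}\label{measure}
\sum_{q\geq 1,\ d\mid q}q\int_\R r^{-\theta}\dd z
\ll\frac1B\sum_{l=1}^\infty\Big(\frac{dl}{B}+\frac1\mu\Big)^{1-\theta}
\ll_\theta\frac{\mu^{\theta-2}}{d}.
\end{equation}
Take $d=1$ and $\theta=n/2$. Since $\Psi_q(R)\leq\Psi_q(1)$, it follows
from \eqref{key} that $E\ll V^{1/2}\mu^{n-2}$. This is the required error
term.

What remains is
$$
\frac{B^{n-2}}{V}
\Big(\sum_{q=1}^\infty\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}
G_{a,q}(\ma{0})e_q(-ak)\Big)
\int_\R I_w(t,\ma{0})e(-tF(\uu_0))\dd t.
$$
The series converges absolutely by Lemma \ref{gauss}. Its $q$th term is
multiplicative, by the Chinese remainder theorem, and its Euler factor at
$p$ is $\sigma_p$, by orthogonality. Hence it equals $\sing(k,Q)$.

Call the integral $\sigma_\infty$. On the support of $w$ we have $u_i>0$,
so $F$ may replace $u_i$ as a coordinate. Thus
$I_w(t,\ma{0})=\int g(v)e(tv)\dd v$, where $g$ is smooth, has compact
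support, and is positive at $F(\uu_0)$. Fourier inversion gives
$\sigma_\infty=g(F(\uu_0))\gg1$, and Proposition \ref{asymptotic} is proved.

\section{The singular series}\label{series}

Proposition \ref{lower} follows at once from the next two lemmas.

\begin{lemma}\label{strong}
If $(k,Q)$ satisfies strong \textsf{LSC}, then $\sing(k,Q)\gg D^{-\ve}$.
\end{lemma}

\begin{proof}
If $p\nmid D$ then $\kappa_{p^t}=1$, and Lemma \ref{gauss} gives
$$
|\sigma_p-1|\leq\sum_{t\geq1}p^{t(1-n/2)}\leq(p^{3/2}-1)^{-1}<1.
$$
Hence $\prod_{p\nmid D}\sigma_p\gg1$. Hensel's lemma gives
$\sigma_2,\sigma_3\gg1$. It now suffices to show that $\sigma_p\geq1-3/p$
for $p\geq5$.

We work over $\mathbb{F}_p$. Take $\x$ with $Q(\x)=k$ and
$\ma{g}:=\nabla Q(\x)\neq\ma{0}$. The cubic form $(\ma{g}\cdot\y)Q(\y)$ is
non-zero, so it has at most $3p^{n-1}$ zeros. The remaining $\y$ give at
least $p^{n-1}(1-3/p)$ lines through $\x$. On each of these,
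$$
Q(\x+t\y)-k=t\big(\ma{g}\cdot\y+tQ(\y)\big)
$$
has a simple root $t\neq0$. We obtain at least $p^{n-1}(1-3/p)$ distinct
non-singular solutions, and Hensel's lemma completes the proof.
\end{proof}

\begin{lemma}\label{reduce}
Let $(k,Q)$ satisfy weak \textsf{LSC}. There exist an integer $s\geq1$ and
a non-singular integer matrix $\ma{U}$ such that $k':=k/s$ is an integer,
$Q'(\ma{X}):=Q(\ma{U}\ma{X})/s$ has integer coefficients, and $(k',Q')$
satisfies strong \textsf{LSC}. Moreover, with $D':=2^n|\Delta_{Q'}|$,
$$
s^{n-4}D'\mid D,\qquad \sing(k,Q)\geq s^{-1}\sing(k',Q').
$$
\end{lemma}

\begin{proof}
Suppose that strong \textsf{LSC} fails at a prime $p$, possibly $p=2$. Then
$p\mid k$. For otherwise the identity $\x\cdot\nabla Q(\x)=2Q(\x)$ shows
that any solution modulo $p^3$ meets the strong condition. Also $p\mid Q(\x)$
implies $p\mid\nabla Q(\x)$. For otherwise $\x$ lifts to a solution modulo
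$p^3$ that meets the strong condition.

Since $Q(\x+\y)=Q(\x)+\nabla Q(\x)\cdot\y+Q(\y)$, it follows that the zeros
of $Q$ in $\mathbb{F}_p^n$ form a subspace. By Chevalley's theorem, every
$3$-dimensional subspace contains a non-trivial zero. The subspace of zeros
therefore has codimension $j\leq2$, and
$$
\{\x\in\Z^n:\ p\mid Q(\x)\}=\ma{U}\Z^n,\qquad|\det\ma{U}|=p^j.
$$

Put $k'=k/p$ and $Q'(\ma{X})=Q(\ma{U}\ma{X})/p$. The form $Q'$ is
integer-valued, so it has integer coefficients, and $D=p^{n-2j}D'$. For any
$l\geq1$, the solutions of $Q(\x)\equiv k\bmod pl$ are exactly the vectors
$\ma{U}\y$ with $Q'(\y)\equiv k'\bmod l$. Hence $(k',Q')$ satisfies weak
\textsf{LSC}, and
$$
\sigma_p(k,Q)=p^{1-j}\sigma_p(k',Q')\geq p^{-1}\sigma_p(k',Q').
$$
The other local densities are unchanged, because $p$ and $\ma{U}$ are
invertible at every other prime. We repeat this step until strong
\textsf{LSC} holds, and let $s$ be the product of the primes used. The
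process stops because $D$ decreases.
\end{proof}

\section{Proof of Theorem \ref{definite}}\label{positive}

Let $Q$ be positive definite, so that $\J$ is the identity. Take
$\uu_0=\ma{e}_1+\ma{e}_2$ and $B=k^{1/2}$. We estimate \eqref{E} more
carefully. Now $\mu_1\geq1$, and $\mu_1\cdots\mu_n\ll V$ by Minkowski's
second theorem. Put
$$
P:=\mu_1\cdots\mu_{n-2},\qquad W:=V\min\{V^2,\mu^n\},
$$
so that $\mu P\ll V$ and $1\leq P\leq\mu^{n-2}$.

We have $\gamma_i\leq\mu_i$, since $L\subseteq\Gamma_q$. We also have
$\gamma_i\geq1/\mu_{n+1-i}$, since $i$ independent vectors of $L^*$ cannot
all be orthogonal to $\vv_1,\ldots,\vv_{n+1-i}$. Thus
$\gamma_i+\gamma_i^{-1}\leq2\mu_i\mu_{n+1-i}$, and \eqref{key} gives
$\Psi_q(1)\ll W^{1/2}$.

Let $d_1\mid\cdots\mid d_n$ be the invariant factors of $2\ma{A}$. Since
$L^*/L\cong\Z^n/2\ma{A}\Z^n$, we have $\kappa_q=\prod_i\gcd(q,d_i)$. The
product $d_1\cdots d_{n-2}$ divides every minor of $2\ma{A}$ of order
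$n-2$. By the Cauchy--Binet formula it divides the Gram determinant of
$\vv_1,\ldots,\vv_{n-2}$, which lies in $[1,P^2]$. In view of
\eqref{gamma}, this shows that
$$
\Psi_q(1/\mu)\ll\kappa_q^{1/2}\leq P\gcd(q,D).
$$

Let $0<\ve\leq1/2$. For all $r\geq1/\mu$ we have
$$
r^{2+\ve-n/2}\Psi_q(R)\leq\mu^{n/2-2}\Psi_q(1/\mu)+\Psi_q(1).
$$
This is clear for $r\geq1$. On $[1/\mu,1]$ the left side is a sum of powers
of $r$ with positive coefficients, and each power is largest at an
endpoint. We insert this into \eqref{E}, use
$\gcd(q,D)\leq\sum_{d\mid q,\,d\mid D}d$, and apply \eqref{measure} with
$\theta=2+\ve$. This gives $E\ll D^\ve(\mu^{n/2-2}P+W^{1/2})$. By Lemma
\ref{strong}, if $(k,Q)$ satisfies strong \textsf{LSC} and $Q$ does not
represent $k$, then
\begin{equation}\label{final}
k^{(n-4)/2}\ll D^\ve\big(\mu^{n-4}P^2+W\big).
\end{equation}

To prove \eqref{d3}, put $\eta:=2(n-4)/(n-3)\in[1,2)$. Then
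$P^2=P^\eta P^{2/(n-3)}\ll V^\eta\mu^3$. The right side of \eqref{final} is
therefore $O(D^\ve(V\mu^n)^\eta)$, and \eqref{d3} follows from \eqref{mu}.

To prove \eqref{d1}, note that $\mu^{n-4}P^2\ll V^{\max\{n-4,2\}}$ and
$W\leq V^3$. Under strong \textsf{LSC}, \eqref{final} thus gives
$k\ll D^\psi$, where $\psi:=\max\{1,3/(n-4)\}+\ve$. Under weak \textsf{LSC}
we apply Lemma \ref{reduce}. If $Q$ does not represent $k$, then $Q'$ does
not represent $k'$, whence $k=sk'\ll sD'^{\psi}\leq D^\psi$.

Finally, the right side of \eqref{d2} is $\gg\D^{4/(n-4)}$, because
$\D\ll\Mq^n$. So \eqref{d1} implies \eqref{d2} for $n=5,6$. For $n\geq7$,
\eqref{d2} follows from \eqref{threshold} and \eqref{numerics} with
$\beta=1/(n-4)$. This completes the proof of Theorem \ref{definite}.

\end{document}
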